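\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\Gfin}{G_f^{\rm fin}}

\begin{document}
\title[A short proof of mirror symmetry for orbifold curves]{A short proof of the mirror symmetry between orbifold curves and cusp singularities with group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling and Takahashi attached an orbifold curve to an invertible polynomial $f$ in three variables with a symmetry group $G$, and a cusp singularity with group action to the dual pair $(f^T,G^T)$. They proved that the genus, the Dolgachev numbers and the stringy Euler number of the curve can be read off from the dual pair. We give a short proof. The three monomials of $f$ exhibit the curve as an abelian covering of a line, and the local monodromies are the three coordinate characters of $G^T$. The theorem, including the case of the maximal group, then follows by computing stabilizers and Euler characteristics.
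\end{abstract}
\maketitle

\section*{Introduction}
Arnold's strange duality exchanges the Dolgachev and Gabrielov numbers of the 14 exceptional unimodal singularities. Ebeling and Takahashi derived it in \cite{ET1} from the mirror construction of Berglund and H\"ubsch \cite{BH}. In \cite{ET2} they extended it to polynomials with a group action, as evidence for a homological mirror symmetry conjecture.

Their data are an invertible polynomial $f$ in three variables and a group $G$ of diagonal symmetries which contains the exponential grading operator. The pair $(f,G)$ gives an orbifold curve ${\mathcal C}_{(f,G)}$. The dual pair $(f^T,G^T)$ gives a cusp polynomial $F$ on which $G^T$ acts. The main theorem of \cite{ET2} consists of the equalities
\[
g_{(f,G)}=j_{G^T},\qquad A_{(f,G)}=\Gamma_{(f^T,G^T)},\qquad e_{\rm st}({\mathcal C}_{(f,G)})=\mu_{(F,G^T)}.
\]
On the left are the genus, the Dolgachev numbers and the stringy Euler number of the curve. On the right are the number of elements of age $1$ in $G^T$ with an isolated fixed point, the Gabrielov numbers and the equivariant Milnor number.

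The only earlier proof known to us is that of \cite{ET2} (see also the survey \cite{Eb}), which uses a different method for each equality. The genus is expressed through the Jacobian ring, whose monomials are matched with group elements separately for Fermat, chain and loop polynomials. The Dolgachev numbers are reduced to the case of the maximal group, where the curve is determined type by type in \cite{ET1}. The Milnor number is extracted from an orbifold E-function, which is built from the mixed Hodge structure of the cusp.

Here the genus and the Dolgachev numbers both come from one map. Write $f=m_1+m_2+m_3$ as a sum of monomials. Then $(m_1:m_2:m_3)$ is a Galois covering from the curve to a line, with at most three branch points. Its group is dual to $G^T$, and its $i$-th local monodromy is the character by which $G^T$ acts on the $i$-th coordinate. The first equality becomes the Riemann--Hurwitz formula and the second an exact sequence of stabilizers. The case of the maximal group is proved along the way, and from \cite{ET1} we take only the definition of the Gabrielov numbers. For the third equality, all we quote about $F$ is the ordinary homotopy type of its Milnor fibre. No Jacobian ring or Hodge structure has to be computed.

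Several ingredients have precedents. The study of such polynomials through monomial maps goes back to Delsarte and Shioda \cite{Sh}, and our map is implicit in the monomial substitutions tabulated in \cite[Section~2]{ET1}. The quotient map from the curve of $G$ to the curve of the maximal group is already used for the Dolgachev numbers in \cite{ET2}. Lemma~\ref{lem:dual} is the description of $G^T$ by characters from \cite{BHe,ET2}, and Lemma~\ref{lem:count} is \cite[Proposition~1]{ET3}; both are reproved in a few lines. Computing equivariant invariants of Milnor fibres from Euler characteristics of fixed loci follows \cite{Wa,EG}. What we add is the explicit local monodromy (Proposition~\ref{prop:cover}), with its use for the genus, and the direct computation of the stabilizers (Lemma~\ref{lem:stab}).

Sections~\ref{sect:inv} and~\ref{sect:dual} fix the notation and describe the dual group. Section~\ref{sect:Dol} treats the curve and Section~\ref{sect:Gab} the cusp. The two sides are compared in Section~\ref{sect:mirror}, and Section~\ref{sect:Ex} contains two examples.

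\section{Invertible polynomials with symmetry groups}\label{sect:inv}
The torus $\TT:=(\CC^\ast)^3$ acts diagonally on $\CC^3$. For a row or column vector $v$ put $\ee[v]:=(e^{2\pi\sqrt{-1}\,v_i})_{i=1,2,3}\in\TT$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard column vectors.

\begin{definition}
Let
\[
f=m_1+m_2+m_3,\qquad m_i=x_1^{E_{i1}}x_2^{E_{i2}}x_3^{E_{i3}},
\]
be weighted homogeneous with positive weights. Its {\em transpose} $f^T$ is obtained by transposing the matrix $E=(E_{ij})$. One calls $f$ {\em invertible} if $\det E\neq0$ and both $f$ and $f^T$ have an isolated singularity at the origin.
\end{definition}

Coefficients other than $1$ can be removed by rescaling the variables. As in \cite{ET1,ET2}, we take $f$ to be a sum of Fermat, chain and loop polynomials in disjoint sets of variables (cf.\ \cite{KS} and Remark~\ref{rem:class}). These are the five types of Table~\ref{tab}. We use only that the monomials can be numbered in such a way that
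\begin{equation}\label{eq:shape}
\begin{minipage}{0.8\textwidth}
the diagonal entries of $E$ are positive, the others are $0$ or $1$, and each row and each column has at most one $1$ off the diagonal.
\end{minipage}
\end{equation}
Renumbering the monomials of $f$ merely permutes the variables of $f^T$.

The homomorphism $m=(m_1,m_2,m_3):\TT\to\TT$ sends $\ee[v]$ to $\ee[Ev]$, so it is surjective. Put
\[
\Gfin:=\ker m,\qquad G_f:=\{\lambda\in\TT\mid m_1(\lambda)=m_2(\lambda)=m_3(\lambda)\}.
\]
The finite group $\Gfin$ is generated by the elements $\sigma_i:=\ee[E^{-1}\varepsilon_i]$. The vector of weights is $q:=E^{-1}(\varepsilon_1+\varepsilon_2+\varepsilon_3)$, and $g_0:=\ee[q]=\sigma_1\sigma_2\sigma_3$ is the {\em exponential grading operator}. Let $G_0:=\langle g_0\rangle$.

Throughout, $G$ is a group with $G_0\subset G\subset\Gfin$, and
\[
\widetilde G:=G\cdot\{\ee[tq]\mid t\in\CC\}\subset G_f
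\]
is the corresponding extension of $\CC^\ast$ by $G$. Since $m_i(\ee[tq])=e^{2\pi\sqrt{-1}\,t}$, we have $\Gfin\widetilde G=G_f$ and $\Gfin\cap\widetilde G=GG_0=G$. Hence we may identify
\[
D:=\Gfin/G=G_f/\widetilde G .
\]

\section{The group $G^T$}\label{sect:dual}
Let $\Lambda$ be the lattice of column vectors $s\in\ZZ^3$ with $\sigma_1^{s_1}\sigma_2^{s_2}\sigma_3^{s_3}\in G$.

\begin{definition}[\cite{Kra}]
The {\em dual group} $G^T\subset G^{\rm fin}_{f^T}$ consists of the elements $\ee[rE^{-1}]$, where $r$ is an integral row vector with $rE^{-1}s\in\ZZ$ for all $s\in\Lambda$.
\end{definition}

For $i=1,2,3$ we put
\[
K_i:=\{h\in G^T\mid h_i=1\},\qquad n_i:=|K_i|,\qquad d_i:=|G^T/K_i|.
\]

\begin{lemma}\label{lem:dual}
The map $\psi\mapsto(\psi(\sigma_1),\psi(\sigma_2),\psi(\sigma_3))$ is an isomorphism from ${\rm Hom}(D,\CC^\ast)$ to $G^T$. Consequently $|D|=|G^T|$, the group $G^T$ lies in ${\rm SL}_3(\CC)$, and $\sigma_i$ has order $d_i$ in $D$.
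\end{lemma}

\begin{proof}
The generators $\sigma_i$ identify $D$ with $\ZZ^3/\Lambda$. So the map is injective, and its image consists of the $\ee[v]$, for row vectors $v$ with $v\Lambda\subset\ZZ$. For such a $v$, the vector $r=vE$ is integral, because $E\ZZ^3\subset\Lambda$. Thus the image is $G^T$. The determinants are $1$ because $\sigma_1\sigma_2\sigma_3\in G$. Finally, $K_i$ corresponds to the characters of $D/\langle\sigma_i\rangle$, so its index is the order of $\sigma_i$.
\end{proof}

\begin{definition}
The {\em age} of $h=\ee[v]$, where $0\le v_i<1$, is $v_1+v_2+v_3$. We write $j_{G^T}$ for the number of $h\in G^T$ which have age $1$ and fixed locus ${\rm Fix}\,h=\{0\}$.
\end{definition}

\begin{lemma}\label{lem:count}
We have $2-2j_{G^T}=n_1+n_2+n_3-|G^T|$.
\end{lemma}

\begin{proof}
An element $h\ne1$ of $G^T\subset{\rm SL}_3(\CC)$ has at most one entry equal to $1$. So it either lies in exactly one $K_i$, and then ${\rm Fix}\,h$ is the $x_i$-axis, or it fixes only the origin. In the latter case the ages of $h$ and $h^{-1}$ are positive integers with sum $3$, so half of these elements have age $1$. Hence $|G^T|=1+\sum_i(n_i-1)+2j_{G^T}$.
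\end{proof}

\section{Dolgachev numbers and a covering of the line}\label{sect:Dol}
Let $V:=f^{-1}(0)\setminus\{0\}$. This surface is smooth. It is irreducible, since two components of $f^{-1}(0)$ would meet in a curve of singular points. In particular $V\cap\TT$ is dense in $V$. The orbit space $C:=V/\widetilde G$ is an irreducible projective curve, which is normal and hence smooth.

\begin{definition}
The {\em orbifold curve} of $(f,G)$ is the stack ${\mathcal C}_{(f,G)}:=[V/\widetilde G]$, and $g_{(f,G)}$ is the genus of $C$. For a point $p\in C$ represented by $x\in V$, let $\alpha_p$ be the order of the stabilizer $\widetilde G_x$. The numbers $\alpha_p>1$ form the unordered tuple $A_{(f,G)}$ of {\em Dolgachev numbers}. The {\em stringy Euler number} is $e_{\rm st}({\mathcal C}_{(f,G)}):=\sum_{a,b}(-1)^{a-b}h^{a,b}$, where the $h^{a,b}$ are the orbifold Hodge numbers of \cite{CR}.
\end{definition}

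By its definition, the orbifold cohomology is the cohomology of $C$ together with one class of some bidegree $(a,a)$ for each $p\in C$ and each non-trivial element of its stabilizer. Thus
\begin{equation}\label{eq:est}
e_{\rm st}({\mathcal C}_{(f,G)})=2-2g_{(f,G)}+\sum_{p\in C}(\alpha_p-1).
\end{equation}

Let $L\subset\PP^2$ be the line $u_1+u_2+u_3=0$. Let $P_i$ be its point with $u_i=0$, and put $L^\circ:=L\setminus\{P_1,P_2,P_3\}$. The group $D=G_f/\widetilde G$ acts on $C$ and on the open subset $C^\circ:=(V\cap\TT)/\widetilde G$.

\begin{proposition}\label{prop:cover}
The map $(m_1:m_2:m_3)$ induces a Galois covering $\pi:C\to L$ with group $D$. It is unramified over $L^\circ$, and $\pi^{-1}(L^\circ)=C^\circ$. There are $n_i$ points over $P_i$, and each has stabilizer $\langle\sigma_i\rangle\subset D$, of order $d_i$.
\end{proposition}

\begin{proof}
The set $V\cap\TT$ is the preimage of $L^\circ$ in $\TT$, and it maps onto $L^\circ$ because $m$ is surjective. Two points of $\TT$ have the same image in $\PP^2$ exactly when they differ by an element of $G_f$. So $D$ acts freely on $C^\circ$ with quotient $L^\circ$. The isomorphism $C^\circ/D\simeq L^\circ$ extends to the smooth projective curves $C/D$ and $L$. This proves the first two assertions.

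The stabilizer of a point over $P_i$ is generated by the monodromy along a small loop around $P_i$. It does not depend on the point, since $D$ is abelian. Say $i=1$, and take the loop
\[
u(t)=\bigl(\delta e^{2\pi\sqrt{-1}\,t},\ 1,\ -1-\delta e^{2\pi\sqrt{-1}\,t}\bigr),\qquad 0\le t\le1,
\]
with $0<\delta<1$. Write $u(t)=\ee[v(t)]$ with $v$ continuous. Only the first coordinate winds around $0$, so $v(1)=v(0)+\varepsilon_1$. The path $x(t):=\ee[E^{-1}v(t)]$ lifts the loop to $V\cap\TT$, and $x(1)=\sigma_1x(0)$. Hence the monodromy is $\sigma_1$. By Lemma~\ref{lem:dual} it has order $d_1$, and the fibre has $|D|/d_1=n_1$ points.
\end{proof}

The points of $V$ over $P_i$ thus form a single $G_f$-orbit. Let $\alpha_i'$ be the order of their stabilizer in $G_f$.

\begin{lemma}\label{lem:stab}
For $\{i,j,k\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:rule}
\alpha_i'=\begin{cases}
E_{ii}&\text{if }E_{ji}=E_{ki}=0,\\
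(E_{ii}-1)E_{kk}+E_{ik}&\text{if }E_{ji}=1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By continuity, a point of $V$ lies over $P_i$ if the Laurent monomial $m_i/m_j$ is regular and vanishes there.

In the first case, $m_j$ and $m_k$ are distinct monomials in $x_j,x_k$. So there is a point $x$ with $x_i=0$, $x_jx_k\neq0$ and $m_j(x)=-m_k(x)$. It belongs to $V$ and lies over $P_i$. Its stabilizer in $G_f$ is given by $\lambda_j=\lambda_k=1$ and $\lambda_i^{E_{ii}}=1$.

In the second case, \eqref{eq:shape} gives
\[
m_j=x_ix_j^{E_{jj}},\qquad m_k=x_k^{E_{kk}}x_j^{E_{kj}},\qquad
m_i/m_j=x_i^{E_{ii}-1}x_k^{E_{ik}}x_j^{E_{ij}-E_{jj}}.
\]
All three monomials of $f$ vanish at the point $\varepsilon_j$, so $\varepsilon_j\in V$. The quotient $m_i/m_j$ vanishes there too, for otherwise it would be a power of $x_j$ of weighted degree $0$, forcing $m_i=m_j$. So $\varepsilon_j$ lies over $P_i$. Its stabilizer in $G_f$ is given by
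\[
\lambda_j=1,\qquad \lambda_i=\lambda_k^{E_{kk}},\qquad \lambda_i^{E_{ii}-1}\lambda_k^{E_{ik}}=1.
\]
Eliminating $\lambda_i$ gives the stated order.
\end{proof}

\begin{theorem}\label{thm:curve}
We have
\[
2-2g_{(f,G)}=n_1+n_2+n_3-|G^T|.
\]
Moreover, $\alpha_p=\alpha_i'/d_i$ at each of the $n_i$ points $p$ over $P_i$, and $\alpha_p=1$ at all points over $L^\circ$.
\end{theorem}

\begin{proof}
Let $\chi$ denote the Euler characteristic. Proposition~\ref{prop:cover} gives $\chi(C)=|D|\,\chi(L^\circ)+\sum_in_i$, where $\chi(L^\circ)=-1$ and $|D|=|G^T|$.

Points of $\TT$ have trivial stabilizer, so $\alpha_p=1$ on $C^\circ$. Let $x\in V$ represent a point $p$ over $P_i$. An element $\lambda\in G_f$ fixes $p$ if and only if $\lambda x\in\widetilde Gx$, that is, $\lambda\in\widetilde G\cdot(G_f)_x$. So the sequence of stabilizers
\[
1\longrightarrow\widetilde G_x\longrightarrow(G_f)_x\longrightarrow D_p\longrightarrow1
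\]
is exact. Its terms have orders $\alpha_p$, $\alpha'_i$ and $d_i$.
\end{proof}

\section{Gabrielov numbers and the Milnor number}\label{sect:Gab}
In \cite[Theorem~10]{ET1}, a triple of Gabrielov numbers is assigned to each of the five types of polynomials. Table~\ref{tab} recalls this definition. We write $(\gamma_1',\gamma_2',\gamma_3')$ for the triple of $f^T$.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|}
\hline
Type & Polynomial & $\gamma_1'$ & $\gamma_2'$ & $\gamma_3'$\\
\hline\hline
I & $x_1^a+x_2^b+x_3^c$ & $a$ & $b$ & $c$\\
II & $x_1^a+x_2^b+x_3^cx_2$ & $a$ & $b$ & $(c-1)a$\\
III & $x_1^a+x_2^bx_3+x_3^cx_2$ & $a$ & $(b-1)a$ & $(c-1)a$\\
IV & $x_1^a+x_2^bx_1+x_3^cx_2$ & $a$ & $(b-1)c+1$ & $(c-1)a$\\
V & $x_1^ax_2+x_2^bx_3+x_3^cx_1$ & $(a-1)c+1$ & $(b-1)a+1$ & $(c-1)b+1$\\
\hline
\end{tabular}
\end{center}
\caption{The definition of the numbers $\gamma_i'$}\label{tab}
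\end{table}

The table records a single rule, which comes from the substitutions used in \cite{ET1} to remove the mixed monomials of $f^T$ from $f^T-x_1x_2x_3$. If the $i$-th monomial of $f^T$ is the pure power $x_i^{E_{ii}}$, then $\gamma'_i=E_{ii}$. Otherwise it is $x_i^{E_{ii}}x_j$, with $E_{ji}=1$, and the substitution $x_k\mapsto x_k+x_i^{E_{ii}-1}$ cancels it. The $k$-th monomial $x_k^{E_{kk}}x_i^{E_{ik}}$ then produces a power of $x_i$, whose exponent is $\gamma_i'=(E_{ii}-1)E_{kk}+E_{ik}$.

\begin{corollary}\label{cor:base}
We have $\gamma_i'=\alpha_i'$, and $d_i$ divides $\gamma'_i$. In particular, $G^T$ preserves the polynomial
\[
F:=x_1^{\gamma_1'}+x_2^{\gamma_2'}+x_3^{\gamma_3'}-x_1x_2x_3
\]
of type $T_{\gamma_1',\gamma_2',\gamma_3'}$.
\end{corollary}

\begin{proof}
The rule just described is \eqref{eq:rule}, and $\alpha_i'/d_i$ is an integer by Theorem~\ref{thm:curve}. Every $h\in G^T$ satisfies $h_i^{d_i}=1$ and $h_1h_2h_3=1$.
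\end{proof}

\begin{definition}[\cite{ET2}]
Take $n_i$ copies of $\gamma_i'/d_i$ for $i=1,2,3$, and discard the entries equal to $1$. The resulting unordered tuple $\Gamma_{(f^T,G^T)}$ is the tuple of {\em Gabrielov numbers} of $(f^T,G^T)$.
\end{definition}

\begin{remark}
In Table~\ref{tab} each $\gamma_i'$ is attached to its own variable $x_i$. The table in \cite{ET1} agrees with it up to the order of the entries belonging to mixed monomials. This order affects neither the invariance of $F$ nor the invariants considered here. Indeed, an element of $\TT$ which preserves $x_i$, $x_i^{E_{ii}}x_j$ and $x_1x_2x_3$ is trivial, so $n_i=1$ and $d_i=|G^T|$ for all these indices alike.
\end{remark}

Let $X$ be the Milnor fibre of $F$. If $\sum_i1/\gamma_i'\le1$, this is the intersection of $F^{-1}(\eta)$ with a small ball around the origin, for sufficiently small $\eta\ne0$. If $\sum_i1/\gamma_i'>1$, then $F$ is regarded as a global polynomial (see \cite[Section~4]{Eb}), and $X=F^{-1}(\eta)$ for a regular value $\eta\neq0$. We use the standard fact that
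\begin{equation}\label{eq:bouquet}
\begin{minipage}{0.8\textwidth}
$X$ has the homotopy type of a bouquet of $\gamma_1'+\gamma_2'+\gamma_3'-1$ spheres of dimension $2$.
\end{minipage}
\end{equation}
In the local case this is Milnor's theorem \cite{Mi} with the Milnor number of $T_{\gamma_1',\gamma_2',\gamma_3'}$ \cite[Section~15]{AGV}. In the global case $F$ is tame with total Milnor number $\sum_i\gamma_i'-1$ \cite[Section~2.1]{IST}, and a regular fibre of a tame polynomial is a bouquet of that many spheres \cite[Theorem~1.2]{Br}.

\begin{definition}
For $h\in G^T$ put $N_h:=\dim{\rm Fix}\,h$. Let $X^h:=X\cap{\rm Fix}\,h$ be the Milnor fibre of the restriction of $F$ to ${\rm Fix}\,h$. The {\em equivariant Milnor number} is
\[
\mu_{(F,G^T)}:=\sum_{h\in G^T}(-1)^{N_h-1}\dim\widetilde H^{N_h-1}(X^h,\CC)^{G^T},
\]
where $\widetilde H$ is reduced cohomology and $\widetilde H^{-1}(\emptyset,\CC)=\CC$.
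\end{definition}

This is the Milnor number of the pair in \cite{ET2}: it is the degree of the characteristic polynomial defined there, to which each $h$ contributes the invariant part of its vanishing cohomology.

\begin{proposition}\label{prop:mu}
We have
\[
\mu_{(F,G^T)}=\sum_{i=1}^3n_i\frac{\gamma_i'}{d_i}-|G^T|.
\]
\end{proposition}

\begin{proof}
For $h\in K_i\setminus\{1\}$, the set $X^h$ consists of the $\gamma_i'$ points of the $x_i$-axis with $x_i^{\gamma_i'}=\eta$. They form $\gamma_i'/d_i$ orbits of $G^T$. For all other $h\neq1$, the set $X^h$ is empty. For $h=1$ we have $\chi(X)=\sum_i\gamma_i'$ by \eqref{eq:bouquet}, and the usual averaging formula gives
\[
\chi(X/G^T)=\frac1{|G^T|}\sum_{h\in G^T}\chi(X^h)=\frac1{|G^T|}\sum_{i=1}^3n_i\gamma_i'=\sum_{i=1}^3\frac{\gamma_i'}{d_i}.
\]
In each case the reduced cohomology of $X^h$ is concentrated in degree $N_h-1$. So $h$ contributes $\chi(X^h/G^T)-1$ to $\mu_{(F,G^T)}$. Summing over $h$ gives the formula.
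\end{proof}

\section{Mirror symmetry}\label{sect:mirror}

\begin{theorem}[Ebeling--Takahashi \cite{ET2}]\label{thm:mirror}
Let $f$ be an invertible polynomial in three variables and let $G_0\subset G\subset\Gfin$. Then
\[
g_{(f,G)}=j_{G^T},\qquad A_{(f,G)}=\Gamma_{(f^T,G^T)},\qquad e_{\rm st}({\mathcal C}_{(f,G)})=\mu_{(F,G^T)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:curve} and Lemma~\ref{lem:count}, both $2-2g_{(f,G)}$ and $2-2j_{G^T}$ equal $\sum_in_i-|G^T|$. By Theorem~\ref{thm:curve} and Corollary~\ref{cor:base}, both tuples consist of $n_i$ copies of $\gamma_i'/d_i$, $i=1,2,3$, with the entries $1$ discarded. Finally, \eqref{eq:est} and Proposition~\ref{prop:mu} give
\[
e_{\rm st}({\mathcal C}_{(f,G)})=\sum_{i=1}^3n_i-|G^T|+\sum_{i=1}^3n_i\Bigl(\frac{\gamma_i'}{d_i}-1\Bigr)=\mu_{(F,G^T)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:class}
Some polynomials with a quadratic term, such as $x_1x_2+x_1x_3^2+x_2^2x_3^2$, meet the literal definition of invertibility without belonging to one of the five types. They are not treated in \cite{ET1,ET2} and have no Gabrielov numbers, so only the first equality makes sense for them. Our proof of that equality does not use \eqref{eq:shape}, and so it covers them as well.
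\end{remark}

\section{Examples}\label{sect:Ex}
We illustrate the proof with two polynomials considered in \cite{ET2}, both with $G=G_0$.

Let $f=x_1^2+x_2^3x_1+x_3^5x_2$. Formula \eqref{eq:rule} gives the triple $(5,5,5)$. The group $G^T$ is generated by $\ee[\frac15(1,3,1)]$, so $n_i=1$ and $d_i=5$ for all $i$. Thus $\pi$ is a cyclic covering of degree $5$, totally ramified over three points. The curve has genus $2$, and all its stabilizers are trivial. The two elements of age $1$ are $\ee[\frac15(1,3,1)]$ and $\ee[\frac15(2,1,2)]$, and $\mu_{(F,G^T)}=3-5=-2$. This is the mirror pair studied by Seidel \cite{Se}.

Let $f=x_1^6x_2+x_2^3+x_3^2$, a singularity of type $J_{3,0}$. Formula \eqref{eq:rule} gives $(6,4,2)$, and $G^T$ is generated by $(-1,-1,1)$. Now $\pi$ is a double covering branched at $P_1$ and $P_2$, so the genus is $0$. The points over $P_1$ and $P_2$ have stabilizers of orders $3$ and $2$, and the two points over $P_3$ have stabilizers of order $2$. Hence $A_{(f,G)}=(2,2,2,3)$ and $e_{\rm st}({\mathcal C}_{(f,G)})=\mu_{(F,G^T)}=7$.

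\end{document}
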